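# General solutions and isochronicity of N-coupled Liénard-type systems using matrix factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorization technique is known to give the general solution of coupled Liénard systems whose factors all contain the same homogeneous scalar function. We replace this function by a matrix whose values need not commute. When the matrix obeys a zero curvature identity, we find the general solution for any number of coupled equations, and for polynomial matrices this solution is elementary. We also prove a converse. A system with equal frequencies, an odd force and homogeneous damping of odd degree is isochronous if and only if it factorizes and a weak form of the same identity holds. For two coupled equations we list all such systems. They form five families and one exceptional system, which is solved by writing a binary cubic as a sum of two cubes.

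## I. Introduction

The modified Emden equation with a linear force,
$$\ddot u+3ku\dot u+k^2u^3+\omega^2u=0,\tag{1}$$
describes oscillations whose period does not depend on the amplitude [1]. With $D=d/dt$, it can be written as $(D+ku+i\omega)(D+ku-i\omega)u=0$. Cornejo-Pérez and Rosu [2] used factorizations to find particular solutions of scalar equations, and commuting factors have more recently been used to find general solutions [3]. Sabatini [4] proved that, for odd analytic $f$ and $g$, the equation $\ddot u+f(u)\dot u+g(u)=0$ is isochronous exactly when $g=\omega^2u+u^{-3}(\int_0^u sf(s)\,ds)^2$. This is the condition for a factorization of the same kind.

Much less is known about the coupled Liénard system
$$\ddot u+F(u)\dot u+g(u)=0,\tag{2}$$
where $u$ has $N$ components and $F$ is a matrix. For $N=2$, Hazra, Chandrasekar, Gladwin Pradeep and Lakshmanan [5] found the general solution when the four factorizing functions differ by constants from one homogeneous function $h$. The nonlocal transformation of Gladwin Pradeep *et al.* [6] solves such systems for every $N$. Both works end with a single Bernoulli equation. Tiwari *et al.* [7] included terms quadratic in the velocities, and derived an isochronicity condition by mapping to harmonic oscillators. In all these studies the factors act on one component at a time.

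Here we consider
$$[D-\Phi(u)-\chi_1][D-\Phi(u)-\chi_2]\,u=0,\tag{3}$$
where $\Phi$ is an analytic $N\times N$ matrix function and $\chi_{1,2}$ are constant matrices commuting with its values. Let $\Phi'(b;z)$ be the derivative of $\Phi$ at $b$ in the direction $z$, and define
$$K(a,b)=\Phi'(b;\Phi(a)b)-\Phi'(a;\Phi(b)a)-[\Phi(a),\Phi(b)].\tag{4}$$
We call $\Phi$ *flat* if $K\equiv0$, and *weakly flat* if $K(a,b)a\equiv0$. Since $K(a,b)=-K(b,a)$, weak flatness also gives $K(a,b)b\equiv0$. The two notions therefore agree for $N\le2$. We prove three results.

**(A)** *If $\Phi$ is flat, the general solution of (3) is*
$$u(t)=\Gamma\Big(\int_0^t\Phi(w(s))\,ds\Big)w(t),\qquad (D-\chi_1)(D-\chi_2)w=0.\tag{5}$$
*The matrix function $\Gamma$ depends only on $\Phi$. It is elementary, that is, built from algebraic functions, logarithms and exponentials. If $\Phi$ is polynomial, $u$ is an elementary function of $t$.*

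**(B)** *Let $F$ and $g$ be real analytic and odd, with $g'(0)=\omega^2I$ and $\omega>0$. Call (2) isochronous if all solutions with small initial data have period $2\pi/\omega$. Every isochronous system factorizes as in (3), with $\chi_{1,2}=\pm i\omega I$. If $F$ is homogeneous of odd degree $m$, then (2) is isochronous if and only if it has this factorization and $\Phi$ is weakly flat. Its general solution is then a composition of $m+1$ flows, each found by solving linear ordinary differential equations (ODEs).*

**(C)** *For $N=2$, the flat homogeneous polynomial matrices of degree $m\ge1$ are, up to a complex linear change of variables, the five families (25) and the matrix (18).*

The general solution of Ref. [5] is the case $N=2$, $\Phi=hI$ of (A). The first assertion of (B) extends Sabatini's necessary condition to all $N$. The matrix (18) gives the isochronous system
$$\begin{aligned}
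\ddot u_1+k(5u_1^3+3u_2^3)\dot u_1+12ku_1u_2^2\dot u_2+k^2u_1(u_1^6+12u_1^3u_2^3+3u_2^6)+\omega^2u_1&=0,\\
\ddot u_2+12ku_1^2u_2\dot u_1+k(3u_1^3+5u_2^3)\dot u_2+k^2u_2(3u_1^6+12u_1^3u_2^3+u_2^6)+\omega^2u_2&=0,
\end{aligned}\tag{6}$$
which we solve explicitly.

For *linear* $\Phi$, flatness is the defining identity of a left-symmetric algebra. Svinolupov [8] showed that these algebras govern integrable multicomponent Burgers equations, and that case of (A) is an ODE counterpart of his result. We also use the standard link between left-symmetric algebras, cocycles and affine actions, surveyed in Ref. [9]. To our knowledge, (A) for nonlinear $\Phi$ with noncommuting values, (B) for $N\geq2$, and (C) for $m>1$ are new.

Section II finds the factorization and reduces the order. Section III proves (A) and gives examples. Section IV proves (B) and states the list (C), and Section V concludes. Three supporting proofs are placed in Appendices A–C.

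## II. Factorization of the N-coupled case

Put $\nabla=D-\Phi(u)$ and $\varphi(u)=\Phi(u)u$, and let $\varphi'$ be the Jacobian matrix of $\varphi$. Then
$$\nabla^2u=\ddot u-(\Phi+\varphi')\dot u+\Phi\varphi,$$
and Eq. (3) becomes
$$\nabla^2u+A\nabla u+Bu=0,\qquad A=-(\chi_1+\chi_2),\quad B=\chi_1\chi_2.\tag{7}$$

We first ask: *how is $\Phi$ recovered from a given system?* Let $F$ be analytic near the origin, and normalize $\Phi(0)=0$. Comparison with (2) gives $A=F(0)$ and $\Phi+\varphi'=A-F$. Evaluating the last relation at $su$ and applying it to $su$, we get $\frac{d}{ds}[s\varphi(su)]=s[A-F(su)]u$. Hence
$$\varphi(u)=\int_0^1s\,[A-F(su)]\,u\,ds,\qquad \Phi=A-F-\varphi'.\tag{8}$$
Conversely, the functions defined by (8) satisfy $\varphi+\varphi'u=(A-F)u$, so that $\Phi u=\varphi$.

Thus the damping determines $\Phi$ uniquely. The system has the form (7) precisely when
$$g=\Phi\varphi-A\varphi+Bu.\tag{9}$$

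To reduce the order, take a solution $u(t)$ of (7) and define $G$ by $\dot G=\Phi(u)G$, $G(0)=I$. The matrices $[A,G]$ and $[B,G]$ satisfy the same linear equation with zero initial value, so they vanish. Moreover $\nabla(Gw)=G\dot w$ for every $w(t)$. Setting $u=Gw$, we obtain
$$\ddot w+A\dot w+Bw=0,\qquad w(0)=u(0),\quad \dot w(0)=\dot u(0)-\varphi(u(0)),\tag{10}$$
$$\dot G=\Phi(Gw)G,\qquad G(0)=I.\tag{11}$$
This is a matrix version of the nonlocal transformation of Ref. [6]. It does not require $\Phi$ to be defined at the origin.

All $2N$ integration constants are contained in $w$, so only (11) remains to be solved. Its right side is built from the vector fields $Y_a(G)=\Phi(Ga)G$. With the convention $[Y,Z]=Z'Y-Y'Z$, differentiation gives
$$[Y_a,Y_b](G)=K(Ga,Gb)\,G.\tag{12}$$
Flatness thus means that these fields commute.

## III. Construction of the general solution

Let $\Phi$ be flat on a connected open set, and let $\mathfrak g$ be the complex span of its values. By analyticity, the values on any open subset already span $\mathfrak g$. For a matrix $\xi$, let $\partial_\xi$ denote differentiation along the vector field $b\mapsto\xi b$. The identity $K=0$ reads
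$$(\partial_{\Phi(a)}\Phi)(b)=\Phi'(a;\Phi(b)a)+[\Phi(a),\Phi(b)].$$

All derivatives of $\Phi$ lie in $\mathfrak g$, so this identity shows that $\mathfrak g$ is a Lie algebra. Its right side depends on $b$ only through $\Phi(b)$, and does so linearly. Hence for each $\xi\in\mathfrak g$ there is a unique linear map $\lambda(\xi)$ of $\mathfrak g$ such that
$$\partial_\xi\Phi=\lambda(\xi)\Phi,\qquad \lambda(\xi)\eta-\lambda(\eta)\xi=[\xi,\eta].\tag{13}$$
The second relation is $K=0$ once more.

Since $\partial_\eta\partial_\xi-\partial_\xi\partial_\eta=\partial_{[\xi,\eta]}$, the first relation gives $\lambda([\xi,\eta])=[\lambda(\xi),\lambda(\eta)]$. It follows that the matrices
$$\hat\xi=\begin{pmatrix}\xi&0&0\\0&\lambda(\xi)&-\xi\\0&0&0\end{pmatrix},$$
acting on $\mathbb C^N\oplus\mathfrak g\oplus\mathbb C$, form a Lie algebra $\mathfrak h$ isomorphic to $\mathfrak g$.

Along a solution, put $\xi(t)=\Phi(u(t))$ and $\theta(t)=\int_0^t\Phi(w(s))\,ds$. Let $\Lambda$ solve $\dot\Lambda=\lambda(\xi)\Lambda$ with $\Lambda(0)=1$. For fixed $b$ near $u(0)$ and small $t$, Eq. (13) gives $\frac{d}{dt}\Phi(Gb)=\lambda(\xi)\Phi(Gb)$, so $\Phi(Gb)=\Lambda\Phi(b)$. The choice $b=w(t)$ yields $\xi=\Lambda\dot\theta$. Consequently, with $e=(0,0,1)^T$,
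$$\hat G=\begin{pmatrix}G&0&0\\0&\Lambda&-\Lambda\theta\\0&0&1\end{pmatrix}\quad\text{satisfies}\quad \frac{d\hat G}{dt}=\hat\xi\hat G,\qquad \hat G^{-1}e=e+\theta.\tag{14}$$

We now solve (14) for $\hat G$. Let $H$ be the smallest algebraic matrix group whose Lie algebra $\bar{\mathfrak h}$ contains $\mathfrak h$. It is connected and has the same block form as $\hat G$. We use two standard facts [10].

- Chevalley's theorem states that $[\bar{\mathfrak h},\bar{\mathfrak h}]=[\mathfrak h,\mathfrak h]$, and this is the Lie algebra of the commutator subgroup $[H,H]$.
- The connected commutative linear algebraic group $H/[H,H]$ is a product of copies of $\mathbb C^*$ and $\mathbb C$.

Let $\mathfrak s$ be the Lie algebra of the stabilizer of $e$ in $H$. Because $\hat\xi e=-\xi$, we have $\bar{\mathfrak h}=\mathfrak h\oplus\mathfrak s$. Also $[\mathfrak s,\mathfrak s]\subset\mathfrak s\cap\mathfrak h=0$.

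The projection of $\bar{\mathfrak h}$ onto $\mathfrak s$ along $\mathfrak h$ vanishes on commutators. It can therefore be composed with the logarithm of $H/[H,H]$. This gives an $\mathfrak s$-valued function $L$ near the identity of $H$, with $L(hh')=L(h)+L(h')$, whose differential at the identity is the projection. By the second fact, $L$ is a linear combination of rational functions and logarithms of rational functions. Since $\hat\xi\in\mathfrak h$, Eq. (14) gives $L(\hat G)=0$.

The map $h\mapsto h^{-1}e-e$ from $H$ to $\mathfrak g$ is a submersion at the identity. Restrict it to a smooth algebraic slice transverse to the stabilizer and invert it. We obtain an algebraic function $n(\theta)\in H$ with $n(0)=1$ and $n(\theta)^{-1}e=e+\theta$.

By (14), $\hat G\,n(\theta)^{-1}$ fixes $e$. For small $t$ it therefore equals $\exp\nu$ with $\nu\in\mathfrak s$. Applying $L$ gives $\nu=-L(n(\theta))$, and so
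$$\hat G=\exp\big[-L(n(\theta))\big]\,n(\theta).\tag{15}$$

The matrices in $\mathfrak s$ commute, so the entries of $\exp\nu$ are sums of polynomials times exponentials of linear functions of $\nu$. The first block of (15) is thus an elementary function $\Gamma(\theta)$. This gives (5) for small $t$, and for other $t$ by analytic continuation. For polynomial $\Phi$, both $w$ and $\theta$ are finite sums of terms $t^je^{\mu t}$. This proves (A).

### A. Generating all flat matrices

Let a Lie algebra $\mathfrak g$ of $N\times N$ matrices act linearly on a space $W$. Let $Q(u)$ take values in $W$, and let $c:\mathfrak g\to W$ be a linear bijection, with
$$\partial_\xi Q=\xi\cdot Q,\qquad c([\xi,\eta])=\xi\cdot c(\eta)-\eta\cdot c(\xi).\tag{16}$$
Then $\Phi=c^{-1}Q$ is flat, as one sees by applying $c$ to (4). By (13), every flat matrix arises in this way, with $W=\mathfrak g$ and $c$ the identity.

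If $c(\xi)=-\xi\cdot q_0$ for some $q_0\in W$, the second condition is automatic. In this case $\frac{d}{dt}(G^{-1}\cdot q_0)=G^{-1}\cdot Q(u)=Q(w)$, so
$$G^{-1}\cdot q_0=q_0+\int_0^tQ(w(s))\,ds.\tag{17}$$
For scalar $G$, with $Q=h$ homogeneous of degree $m\neq0$ and $q_0=-1/m$, this reads $G^{-m}=1-m\int_0^t h(w)\,ds$. That is the Bernoulli solution of Refs. [5,6].

### B. Examples

Take $\mathfrak g=\mathfrak{gl}_2$, and let $W$ be the space of cubic forms in $\zeta=(\zeta_1,\zeta_2)$ with $(G\cdot q)(\zeta)=q(G^T\zeta)$. This is a classical prehomogeneous space [11]. Choose $Q=3k(u\cdot\zeta)^3$ and $q_0=\zeta_1^3+\zeta_2^3$. Since
$$\xi\cdot q_0=3\big(\xi_{11}\zeta_1^3+\xi_{21}\zeta_1^2\zeta_2+\xi_{12}\zeta_1\zeta_2^2+\xi_{22}\zeta_2^3\big),$$
we find
$$\Phi=-k\begin{pmatrix}u_1^3&3u_1u_2^2\\3u_1^2u_2&u_2^3\end{pmatrix}.\tag{18}$$
With $\chi_{1,2}=\pm i\omega I$, Eq. (3) becomes (6). For $k\ne0$ the values of (18) span all $2\times2$ matrices, so no linear change of variables makes $\Phi$ diagonal or triangular.

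Let $w_i=a_i\cos\omega t+b_i\sin\omega t$, and define
$$\mu_j=\delta_{j0}+\delta_{j3}+3k\int_0^tw_1^{3-j}w_2^{\,j}\,ds,\qquad j=0,1,2,3.$$
Write the columns of $G^{-1}$ as $p(1,\sigma)^T$ and $q(\tau,1)^T$. Equation (17) is then Sylvester's decomposition of a cubic into two cubes, $\mu_j=p^3\sigma^j+q^3\tau^{3-j}$. The quantities
$$\Delta_0=\mu_0\mu_2-\mu_1^2,\qquad \Delta_1=\mu_0\mu_3-\mu_1\mu_2,\qquad \Delta_2=\mu_1\mu_3-\mu_2^2$$
equal $p^3q^3(1-\sigma\tau)^2$ multiplied by $\tau$, $1+\sigma\tau$ and $\sigma$, respectively. Hence
$$(\sigma,\tau)=\frac{2(\Delta_2,\Delta_0)}{\Delta_1+\sqrt{\Delta_1^2-4\Delta_0\Delta_2}}.$$
Further, $\mu_0-\tau\mu_1=p^3(1-\sigma\tau)$ and $\mu_3-\sigma\mu_2=q^3(1-\sigma\tau)$. The general solution of (6) is therefore
$$u_1=\frac{w_1-\tau w_2}{[(1-\sigma\tau)^2(\mu_0-\tau\mu_1)]^{1/3}},\qquad
u_2=\frac{w_2-\sigma w_1}{[(1-\sigma\tau)^2(\mu_3-\sigma\mu_2)]^{1/3}},\tag{19}$$
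where all the roots equal 1 at $t=0$.

Noncommuting examples also exist with arbitrarily high dimension and degree. Let $u$ be an $n\times n$ matrix on which $\mathfrak{gl}_n$ acts from the left. Take $Q=(\det u)^ju$ with an integer $j\ge0$, the action $G\cdot q=(\det G)^jGq$, and $q_0=I$. Then (17) gives
$$u=(\det M)^{j/(nj+1)}M^{-1}w,\qquad M=I+\int_0^t(\det w)^jw\,ds.$$
Right multiplications commute with this $\Phi$, so each column of $u$ may have its own frequency and linear damping.

## IV. Isochronous condition

We turn to the inverse question: *must an isochronous system be of this kind?* Assume the hypotheses of (B), and rescale time so that $\omega=1$. By (8), $\Phi$ is odd and the system reads
$$\nabla^2u+u+r(u)=0,\qquad r=g-\Phi\varphi-u,$$
where $r$ is odd and $r=O(|u|^3)$.

Suppose $r\neq0$, and let $r_n$ be its lowest homogeneous part. Consider the solution with $u(0)=0$ and $\dot u(0)=\epsilon b$. Since $F$ and $g$ are odd, $-u(-t)$ is a solution with the same data, so $u$ is odd in $t$. If it has period $2\pi$, then $u(\pi)=0$.

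On the other hand, the substitution $u=Gw$ of Section II now gives $\ddot w+w=-G^{-1}r(u)$. Here $u=\epsilon b\sin t+O(\epsilon^2)$ and $G=I+O(\epsilon)$. Variation of constants yields
$$w(\pi)=-\epsilon^nr_n(b)\int_0^\pi\sin^{n+1}s\,ds+O(\epsilon^{n+1}).$$
Isochronicity thus forces $r_n(b)=0$ for all $b$, a contradiction. Hence
$$g(u)=u+\Phi(u)^2u,\tag{20}$$
which is the factorization asserted in (B).

Assume from now on that (20) holds and that $F$, and hence $\Phi$, is homogeneous of odd degree $m$. Then $w(t)=a\cos t+b\sin t$. Put $z=(\alpha,\beta)=(Ga,Gb)$, so that
$$u=\alpha\cos t+\beta\sin t,\qquad \nabla u=-\alpha\sin t+\beta\cos t.$$
The system is isochronous exactly when $z(2\pi)=z(0)$ for all small $z(0)$. The equation for $z$ is
$$\dot z=X_t(z),\qquad X_t(\alpha,\beta)=\big(\Phi(u)\alpha,\Phi(u)\beta\big).\tag{21}$$
The fields $X_t$ are homogeneous of degree $m+1$ and satisfy $X_{t+\pi}=-X_t$. The computation leading to (12) gives
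$$[X_s,X_t](a,b)=\big(K(w(s),w(t))a,\;K(w(s),w(t))b\big).\tag{22}$$

*Necessity.* Since $\int_0^{2\pi}X_t\,dt=0$, iteration of (21) gives
$$z(2\pi)-z(0)=\iint_{0<s<t<2\pi}X_t'X_s\,ds\,dt+O(|z(0)|^{3m+1}),$$
with the fields evaluated at $z(0)$. The integral of $X_t'X_s$ over the whole square vanishes, so the integrand may be replaced by $\frac12[X_s,X_t]$.

By $X_{t+\pi}=-X_t$, the region $s<\pi<t$ contributes nothing, and the two remaining triangles contribute equally. Isochronicity therefore requires
$$\iint_{0<s<t<\pi}K(w(s),w(t))\,v\;ds\,dt=0\qquad\text{for all }a,b\text{ and all }v\in\operatorname{span}(a,b).\tag{23}$$
Appendix A shows that this averaged condition already implies weak flatness.

*Sufficiency.* Let $\Phi$ be weakly flat. By (22), all the fields $X_t$ commute. Since $X_t$ is a form of degree $m$ in $(\cos t,\sin t)$, interpolation at $t_j=j\pi/(m+1)$ gives
$$X_t=\sum_{j=0}^m\ell_j(t)X_{t_j},\qquad \ell_j(t)=\prod_{i\ne j}\frac{\sin(t-t_i)}{\sin(t_j-t_i)}.$$
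For small $a$ and $b$, the solution of (21) is then the composition of flows
$$z(t)=e^{\theta_0X_{t_0}}\circ\dots\circ e^{\theta_mX_{t_m}}(a,b),\qquad \theta_j=\int_0^t\ell_j(s)\,ds.\tag{24}$$
Because $m$ is odd, $\theta_j(2\pi)=0$, and the system is isochronous. Appendix B obtains each flow in (24) from linear ODEs. This completes the proof of (B).

Two of the hypotheses deserve comment. The system $\ddot u_1+u_1=0$, $\ddot u_2+u_2=u_1^2$ is isochronous and violates (20), so the oddness of $g$ is needed. Sabatini's scalar equations with nonhomogeneous odd damping are isochronous and not flat, so the homogeneity of $F$ is needed for the second part of (B).

### A. An example: Case $m=1$

Define a product on $\mathbb R^N$ by $ab=-\Phi(a)b$, with associator $(a,b,c)=(ab)c-a(bc)$. Then $K(a,b)c=(a,b,c)-(b,a,c)$. The isochronous systems of (B) with linear $F$ are therefore exactly
$$\ddot u+2u\dot u+\dot uu+u(uu)+\omega^2u=0,\qquad\text{with }(a,b,a)=(b,a,a)\text{ for all }a,b.$$
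This identity holds in every left-symmetric algebra. It also holds for the octonions, whose associator is alternating and nonzero. Weak flatness is thus strictly weaker than flatness.

### B. An example: Case $N=2$

Write $(x,y)$ for $(u_1,u_2)$. Appendix C shows that, apart from (18), every flat homogeneous matrix of degree $m\ge1$ is equivalent to one of the following:
$$\begin{aligned}
&\text{(i)}&&h(x,y)M,\qquad M\text{ constant},\quad \partial_Mh\in\mathbb Ch,\\
&\text{(ii)}&&k_1x^py^{m-p}\operatorname{diag}(m-q,-q)+k_2x^qy^{m-q}\operatorname{diag}(m-p,-p),\quad 0\le q<p\le m,\\
&\text{(iii)}&&\begin{pmatrix}k_1x^m&0\\ mk_1x^{m-1}y+k_2x^m&k_3x^m\end{pmatrix},\\
&\text{(iv)}&&\begin{pmatrix}k_1x^{m-1}y&0\\ k_2x^m&(m+1)k_1x^{m-1}y\end{pmatrix},\\
&\text{(v)}&&\begin{pmatrix}k_1x^m&0\\ mk_1x^{m-1}y&(1-\frac m2)k_1x^m+k_2x^{m-2}y^2\end{pmatrix},\quad m\ge2.
\end{aligned}\tag{25}$$
Here $h$ is a form of degree $m$, $p$ and $q$ are integers, and the $k_i$ are arbitrary constants.

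For odd $m$, the real matrices equivalent to (18) or (25) give all the two-coupled isochronous systems of (B) with homogeneous damping. By (A), each has an elementary general solution. The polynomial systems whose general solution was found in Ref. [5] correspond to $M=I$ in (i).

## V. Conclusion

We have extended the factorization method for general solutions from one scalar homogeneous function to all flat matrix functions. Section III never uses the equation satisfied by $w$. Formula (5) therefore also solves the higher order systems $\nabla^nu+A_1\nabla^{n-1}u+\dots+A_nu=0$, where the $A_i$ commute with $\Phi$ and $w$ obeys the corresponding linear equation.

For equal frequencies, an odd force and homogeneous damping of odd degree, the method reaches every isochronous system. To test a given system, one computes $\Phi$ from (8) and checks (9) together with $K(a,b)a=0$.

We have not classified isochronous systems with unequal frequencies or nonhomogeneous damping. We also leave open whether the solution is always elementary when $\Phi$ is only weakly flat.

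## Appendix A: Proof of $K(a,b)a=0$

The matrix $K$ is homogeneous of degree $m$ in each argument, so it vanishes on proportional vectors. It is thus enough to fix a plane $\Pi$ and a vector $v\in\Pi$, and to show that $K(x,y)v=0$ for $x,y\in\Pi$.

Let $P(x,y)$ be a component of $K(x,y)v$. It is antisymmetric, and (23) gives
$$\iint_{0<s<t<\pi}P(w(s),w(t))\,ds\,dt=0\tag{A1}$$
for every basis $a,b$ of $\Pi$.

Suppose $P\ne0$. Write $P=\det(x,y)^jP_0$, where $P_0$ is not divisible by the determinant. Then $P_0$ has degree $m-j$ in each argument. If $P_0(x,x)$ vanished identically, $P_0$ would vanish on all complex proportional pairs. It would then be divisible by the irreducible polynomial $\det(x,y)$. Hence $P_0(a,a)\neq0$ for some real $a\ne0$.

Antisymmetry gives $P_0(y,x)=(-1)^{j+1}P_0(x,y)$. So $j$ is odd and $m-j$ is even.

Now use the basis $a,\epsilon b$, for which $w$ describes a thin ellipse. Since $\det(w(s),w(t))=\epsilon\det(a,b)\sin(t-s)$, the left side of (A1) equals
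$$\epsilon^j\det(a,b)^jP_0(a,a)\iint_{0<s<t<\pi}\sin^j(t-s)\,(\cos s\cos t)^{m-j}\,ds\,dt+O(\epsilon^{j+1}).$$
The integrand is positive almost everywhere. This contradicts (A1) for small $\epsilon$, and therefore $P=0$.

## Appendix B: Linear equations for the weakly flat case

The flow of $X_{t_j}$ through $(a,b)$ is $(Ga,Gb)$, where $G$ solves (11) with the *constant* vector $w=a\cos t_j+b\sin t_j$. In this appendix $t$ denotes the time of that flow. Define
$$\Phi_G(x)=G^{-1}\Phi(Gx)G,\qquad K_G(x,y)=G^{-1}K(Gx,Gy)G.$$
Then $K_G$ is the expression (4) formed from $\Phi_G$, and $K_G(x,y)x=0$. Put
$$\rho(x)=\Phi_G(x)w,\qquad R=\rho'(w),\qquad \kappa(x,y)=K_G(x,y)w.$$
The functions $\Phi_G$, $\rho$ and $\kappa$ are polynomials of fixed degree with time-dependent coefficients.

From $\dot G=G\Phi_G(w)$ we get $\dot\Phi_G(x)=\Phi_G'(x;\Phi_G(w)x)-[\Phi_G(w),\Phi_G(x)]$. By (4), this is
$$\dot\Phi_G(x)=K_G(w,x)+\Phi_G'(w;\rho(x)).\tag{B1}$$
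Applying (B1) to $w$ gives $\dot\rho=R\rho$, and hence $\dot R=R^2$. With the subscript 0 marking initial values,
$$\rho=(1-tR_0)^{-1}\rho_0.\tag{B2}$$

Differentiating $K_G(x,y)x=0$ in $x$, at $x=w$ and in the direction $v$, gives
$$K_G(w,y)v=-\frac{d}{d\epsilon}\kappa(w+\epsilon v,y)\Big|_{\epsilon=0}.\tag{B3}$$

To find $\kappa$, apply the Jacobi identity for $Y_w,Y_x,Y_y$ to the function $f(G)=Gw$. By (12), $[Y_x,Y_y]$ is the field $GK_G(x,y)$. Hence $[Y_x,Y_y]f=G\kappa(x,y)$, while $[Y_w,Y_x]f=[Y_y,Y_w]f=0$. For a field of the form $Z(G)=G\eta$, we have $Z(Y_xf)=G[\rho'(x)\eta x+\Phi_G(x)\eta w]$. The three terms are therefore
$$\begin{aligned}
[Y_w,[Y_x,Y_y]]f&=G\,[\dot\kappa(x,y)-R\kappa(x,y)],\\
[Y_x,[Y_y,Y_w]]f&=G\rho'(x)K_G(w,y)x,\\
[Y_y,[Y_w,Y_x]]f&=-G\rho'(y)K_G(w,x)y.
\end{aligned}$$
Their sum vanishes, so
$$\dot\kappa(x,y)=R\kappa(x,y)-\rho'(x)K_G(w,y)x+\rho'(y)K_G(w,x)y.\tag{B4}$$

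By (B2) and (B3), Eq. (B4) is a finite linear system for the coefficients of $\kappa$, with a coefficient matrix rational in $t$. Once it is solved, (B1) is an inhomogeneous linear system for $\Phi_G$. Finally, $\dot G=G\Phi_G(w)$ is linear in $G$.

## Appendix C: Flat matrices for two coupled equations

Let $\Phi\ne0$ be flat and homogeneous of degree $m\ge1$, and let $d=\dim\mathfrak g$. The entries of $\Phi$ span a $d$-dimensional space $\mathcal F$ of forms. By (13), $\mathcal F$ is invariant under $\partial_\xi$ for every $\xi\in\mathfrak g$.

Choose a basis $f_i$ of $\mathcal F$ and put $Q=\sum f_ie_i$, where the $e_i$ form a basis of an auxiliary space $W$. The relation $\partial_\xi Q=\xi\cdot Q$ defines an action on $W$. The flat matrices with these $\mathfrak g$ and $\mathcal F$ are exactly the matrices $c^{-1}Q$, where $c$ is a bijection satisfying (16). If $I\in\mathfrak g$, taking $\eta=I$ in (16) gives
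$$c(\xi)=\xi\cdot c(I)/m.\tag{C1}$$

The case $d=1$ is (i). For $d\ge2$, Lie's theorem shows that $\mathfrak g$ is $\mathfrak{sl}_2$, $\mathfrak{gl}_2$, or conjugate to an algebra of lower triangular matrices. Let $E=\begin{pmatrix}0&0\\1&0\end{pmatrix}$.

*Triangular algebras not containing $E$.* Such an algebra is abelian, has $d=2$, and contains a matrix with distinct eigenvalues. We may thus take it to be the diagonal algebra. Then $\mathcal F$ is spanned by two monomials, and $\Phi=f_0M_0+f_1M_1$ with independent diagonal matrices $M_0,M_1$. Substitution in (4) gives $\partial_{M_0}f_1=\partial_{M_1}f_0=0$. This is (ii).

*Triangular algebras containing $E$.* The operator $\partial_E=x\partial_y$ is a single Jordan block on forms of degree $m$. Hence $\mathcal F$ has the basis $f_i=x^{m-i}y^i$, $0\le i<d$. With $e_d=0$, the action is
$$E\cdot e_i=(i+1)e_{i+1},\qquad \operatorname{diag}(p,q)\cdot e_i=[(m-i)p+iq]\,e_i.$$

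If $d=2$, then $\mathfrak g$ is spanned by $E$ and some $T=\operatorname{diag}(p,q)\neq0$, with $[T,E]=(q-p)E$. Write $c(E)=\alpha_0e_0+\alpha_1e_1$ and $c(T)=\beta_0e_0+\beta_1e_1$. Condition (16) becomes
$$[(m+1)p-q]\,\alpha_0=0,\qquad \beta_0=mp\,\alpha_1.$$

- If $\alpha_0=0$, invertibility of $c$ requires $p\alpha_1\ne0$. Inverting $c$ gives (iii).
- If $\alpha_0\neq0$, we may take $T=\operatorname{diag}(1,m+1)$. A substitution $y\to y+sx$ preserves $\mathfrak g$ and makes $\alpha_1=0$, so that $\beta_0=0$. This gives (iv).

If $d=3$, Eq. (C1) applies. Write $c(I)/m=\sum\gamma_ie_i$. Surjectivity requires $\gamma_0\ne0$, and a substitution $y\to y+sx$ makes $\gamma_1=0$. Then $c(E)=\gamma_0e_1$ and $c(\operatorname{diag}(0,1))=2\gamma_2e_2$. Inverting $c$ gives (v), with $k_1=1/(m\gamma_0)$ and $k_2=1/(2\gamma_2)$.

*Algebras containing $\mathfrak{sl}_2$.* The forms of degree $m$ are irreducible under $\mathfrak{sl}_2$, so $d=m+1$.

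For $\mathfrak g=\mathfrak{sl}_2$ we get $m=2$, and $W$ is the adjoint module. Then $c$ is a derivation of $\mathfrak{sl}_2$. It is inner and has a kernel, so this case does not occur.

For $\mathfrak g=\mathfrak{gl}_2$ we get $m=3$, and $W$ is the space of binary cubics. By (C1), $c$ is invertible exactly when the cubic $c(I)$ has an open orbit, that is, three distinct roots. A linear substitution brings it to a multiple of $\zeta_1^3+\zeta_2^3$, which gives (18).

Flatness is a closed condition, so the matrices (25) remain flat when some of the $k_i$ vanish. This proves (C).
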